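\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\LARGE\bfseries A short proof that AP does not imply BAP}\\[3pt]
{\LARGE\bfseries for dual Banach spaces}\\[8pt]
{\normalsize\itshape Explicit renormings of $\ell_1$ with linear distortion}\\[8pt]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Ma Yicen showed that there is a separable Banach space $X$ for which
$X$ and $X^*$ have the approximation property and neither has the
bounded approximation property (BAP). The hard part of that proof is a
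renorming theorem of OpenAI, obtained from random coloured graphs and
Lipschitz-free spaces. We give a short elementary proof of the whole
result, including the renorming theorem, over both scalar fields. It
rests on an identity for the signs of three numbers with sum zero, and
on computing one trace in several orthonormal bases. Our norm on
$\ell_1$ without $n$-BAP has distortion at most $16n$. The earlier
bound was quadratic, and linear growth is best possible.
\end{abstract}

\section{Bounded approximation in dual spaces}

Must a dual Banach space with the approximation property have the
bounded approximation property? Figiel and Johnson~\cite{fj} showed in
1973 that the two properties differ for Banach spaces in general. For
duals the question was answered, in the negative, only in 2026.

\paragraph{The earlier proof.}
OpenAI~\cite[Corollary~1.3]{oai} constructed, for each $n$, a norm on
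real $\ell_1$ that lies between $\frac12\|\cdot\|_1$ and
$(300n^2+150n+5)\|\cdot\|_1$ and fails $n$-BAP.
Ma~\cite[Theorem~1.1]{ma} observed that the $c_0$-sum of these spaces
settles the question. OpenAI's norms come from Lipschitz-free spaces.
One chooses random coloured regular graphs that converge locally to a
tree, joins them into a bounded metric space, shows that certain long
nonbacktracking walks are rare, and builds Lipschitz test functions
from the lengths of those walks. The proof below needs none of these
steps and quotes no result of~\cite{ma} or~\cite{oai}.

\medskip
Recall that a Banach space has the \emph{approximation property} (AP)
when its identity is a limit of finite-rank operators, uniformly on
compact sets. It has \emph{$\lambda$-BAP} when operators of norm at
most $\lambda$ suffice, and \emph{BAP} when this holds for some
$\lambda<\infty$.

\begin{theorem}\label{main}
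The following statements hold over the real and over the complex field.
\begin{enumerate}
\item[\textup{(a)}] For each integer $n\ge1$ there is a norm
$|\cdot|_n$ on $\ell_1$ such that
\[
 \|v\|_1\le |v|_n\le 16n\,\|v\|_1\qquad(v\in\ell_1)
\]
and $(\ell_1,|\cdot|_n)$ fails $n$-BAP.
\item[\textup{(b)}] For each $n$ let $E_n$ be $\ell_1$ with this norm,
or with any other equivalent norm failing $n$-BAP. Then
$X=(\bigoplus_n E_n)_{c_0}$ is separable, its dual
$X^*=(\bigoplus_n E_n^*)_{\ell_1}$ is not, both have AP, and neither
has BAP.
\end{enumerate}
\end{theorem}

Part~(b) is Ma's theorem together with its complex
version~\cite[Corollary~2.2]{ma}. Part~(a) supplies its input with a
better bound. The order $n$ is optimal, because coordinate projections
give $M$-BAP for every norm between $\|\cdot\|_1$ and $M\|\cdot\|_1$.

There are two steps to~(a). Lemma~\ref{nine} exhibits nine fixed
subspaces of $\ell_1$ that a finite-rank approximation of the identity
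cannot all nearly preserve. Lemma~\ref{norm} turns any finite list of
subspaces into a single norm, whose bounded approximations yield
operators nearly preserving every subspace on the list. The passage
from~(a) to~(b) is routine and follows~\cite{ma}. We do not treat the
further results of~\cite{ma}, or the statement about Lipschitz-free
spaces in~\cite{oai}.

Operators are bounded and linear. For a countable set $S$ we write
$e_x$ for the unit vectors of $\ell_1(S)$, and
$\ip{v}{f}=\sum_{y}v(y)f(y)$ for $v\in\ell_1(S)$ and
$f\in\ell_\infty(S)$. We put $\sgn0=0$.

\section{A construction from nine subspaces of
\texorpdfstring{$\ell_1$}{l1}}

Say that an operator $T$ on $\ell_1(S)$ \emph{$\delta$-preserves} a
subspace $Y$ if $\dist(Tw,Y)\le\delta\|w\|_1$ for all $w\in Y$. In
that case
\begin{equation}\label{test}
 |\ip{Tw}{f}|\le\delta\,\|w\|_1\|f\|_\infty
 \qquad\text{whenever $w\in Y$ and $f$ annihilates $Y$.}
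\end{equation}

\subsection{Three reflections and a sign identity}

Let $D$ be the set of rationals in $(-\frac12,\frac12)$ with odd
denominator, and put
\[
 S=\{x\in D^3: x_1+x_2+x_3\in\mathbb Z\}.
\]
Coordinates are indexed modulo $3$. Every rational with odd
denominator is congruent modulo $1$ to exactly one element of $D$.
Hence any two coordinates of a point of $S$ can be chosen freely in
$D$, and they determine the third. For odd $N\ge1$ the set
$S_N=\{x\in S:Nx\in\mathbb Z^3\}$ has $N^2$ points.

For $j=1,2,3$ and $x\in S$, let $u_jx$ be the point of $S$ with
\[
 (u_jx)_j=-x_j,\qquad (u_jx)_{j+1}=x_{j+1}.
\]
Each $u_j$ is an involution of $S$ and permutes every $S_N$. The set
$S$ is the disjoint union of the three cells
\[
 C_k=\{x\in S:x_1+x_2+x_3=k\},\qquad k=-1,0,1,
\]
and $C_k$ contains $a_k=(k/3,k/3,k/3)$. Our nine subspaces of
$\ell_1(S)$ are
\begin{align*}
 Y_j^{\pm}&=\{v: v\circ u_j=\pm v\} &&(j=1,2,3),\\
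 Z_k&=\Bigl\{v:\ v=0\text{ off }C_k,\ \sum\nolimits_y v(y)=0\Bigr\}
 &&(k=-1,0,1).
\end{align*}

\begin{lemma}\label{nine}
Suppose a finite-rank operator $T$ on $\ell_1(S)$ $\delta$-preserves
these nine subspaces, and $\|Te_{a_k}-e_{a_k}\|_1\le\delta$ for
$k=-1,0,1$. Then $\delta\ge1/15$.
\end{lemma}

\begin{proof}
For $x\in S$ define functions on $S$ by
\[
 f_{j,x}(y)=\sgn(x_j-y_j)\,\sgn(x_{j+1}-y_{j+1}),\qquad
 g_x=\mathbf 1_{\{x\}}-f_{1,x}-f_{2,x}-f_{3,x}.
\]
Then $\|f_{j,x}\|_\infty\le1$, $g_x(x)=1$ and $\|g_x\|_\infty\le3$.

Let $C_k$ be the cell containing $x$. If $y\in C_k$ and $y\ne x$, the
three numbers $x_j-y_j$ have sum zero and are not all zero. Up to
order their signs are $1,-1,s$, so the pairwise products of the signs
add up to $-1+s-s=-1$. Thus $g_x=1$ on all of $C_k$. In particular
$g_x$ annihilates $Z_k$ and $g_x(a_k)=1$. Since $e_x-e_{a_k}\in Z_k$,
inequality~\eqref{test} gives
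\begin{equation}\label{one}
 |\ip{Te_x}{g_x}-1|
 \le|\ip{T(e_x-e_{a_k})}{g_x}|+|\ip{Te_{a_k}-e_{a_k}}{g_x}|
 \le6\delta+3\delta .
\end{equation}

Next fix $j$, and write $x'=u_jx$, $f=f_{j,x}$ and $f'=f_{j,x'}$.
Applying $u_j$ to both $x$ and $y$ reverses the first sign in
$f_{j,x}(y)$ and keeps the second. So $f'=-f\circ u_j$. It follows that
$f+f'$ is odd under $u_j$ and annihilates $Y_j^+$, while $f-f'$ is even
and annihilates $Y_j^-$. Also $e_x\pm e_{x'}\in Y_j^\pm$.
By~\eqref{test}, each term on the right of
\[
 2\ip{Te_x}{f}+2\ip{Te_{x'}}{f'}
 =\ip{T(e_x+e_{x'})}{f+f'}+\ip{T(e_x-e_{x'})}{f-f'}
\]
has modulus at most $4\delta$. Average over $x\in S_N$. Since $u_j$
permutes $S_N$, the two terms on the left have the same average, and
therefore
\begin{equation}\label{zero}
 \Bigl|\frac1{N^2}\sum_{x\in S_N}\ip{Te_x}{f_{j,x}}\Bigr|\le2\delta
 \qquad(j=1,2,3).
\end{equation}

Now average~\eqref{one} over $S_N$, expand $g_x$ and use~\eqref{zero}.
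This gives
\[
 1\le15\delta+\frac1{N^2}\sum_{x\in S_N}|(Te_x)(x)| .
\]
As $T$ has finite rank, $Tv=\sum_{i=1}^r\ip{v}{h_i}v_i$ for some
$h_i\in\ell_\infty(S)$ and $v_i\in\ell_1(S)$. The sum over $S_N$ is
then at most $\sum_i\|h_i\|_\infty\|v_i\|_1$, whatever $N$ is. Let
$N\to\infty$.
\end{proof}

\subsection{One norm for finitely many subspaces}

On a finite set $\Omega$, let $\mathbb E$ denote the uniform average,
and give $\mathbb R^\Omega$ the inner product $\mathbb E(\xi\eta)$.

\begin{lemma}\label{bases}
For all integers $m,M\ge1$ there are a finite set $\Omega$ and
orthonormal bases $\mathcal B_1,\dots,\mathcal B_m$ of
$\mathbb R^\Omega$, consisting of $\pm1$-valued functions, such that
$|\mathbb E(\xi\eta)|\le1/M$ whenever $\xi\in\mathcal B_i$,
$\eta\in\mathcal B_l$ and $i\ne l$.
\end{lemma}

\begin{proof}
On a four-point set let
\[
 \mathcal A=\{(1,1,1,1),\ (1,1,-1,-1),\ (1,-1,1,-1),\ (1,-1,-1,1)\},
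\]
and let $\mathcal A'$ consist of the four sign vectors with exactly one
entry $-1$. Both are orthonormal bases. A member of $\mathcal A$ and a
member of $\mathcal A'$ differ in one or three places, so their inner
product is $\pm\frac12$. Choose $r\ge1$ with $4^r\ge M$. Let
$\Omega=\{1,2,3,4\}^{mr}$, with the coordinates split into $m$ blocks
of length $r$. Let $\mathcal B_i$ be the tensor product basis that uses
$\mathcal A'$ in each coordinate of block $i$ and $\mathcal A$ in all
other coordinates. For $i\ne l$, the inner product in question is a
product of factors of modulus at most $1$, of which $2r$ have modulus
$\frac12$.
\end{proof}

\begin{lemma}\label{norm}
Let $Y_1,\dots,Y_m$ be subspaces of $\ell_1(S)$ and let $M\ge1$ be an
integer. There is a norm $|\cdot|$ on $\ell_1$, lying between
$\|\cdot\|_1$ and $M\|\cdot\|_1$, with the following property. If
$(\ell_1,|\cdot|)$ has $\lambda$-BAP, then for every finite
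$F\subset\ell_1(S)$ and every $\varepsilon>0$ there is a finite-rank
operator $T$ on $\ell_1(S)$ that $(\lambda/M)$-preserves each $Y_i$ and
satisfies $\|Tv-v\|_1\le\varepsilon$ for $v\in F$.
\end{lemma}

\begin{proof}
Take $\Omega$ and $\mathcal B_1,\dots,\mathcal B_m$ from
Lemma~\ref{bases}. Let $E$ be the space of maps
$z:\Omega\to\ell_1(S)$ with the norm $\|z\|=\mathbb E\|z(\cdot)\|_1$.
It is isometric to $\ell_1$, so we may define the new norm on $E$. For
$\xi\in\mathbb R^\Omega$ define $J_\xi:\ell_1(S)\to E$ and
$P_\xi:E\to\ell_1(S)$ by
\[
 J_\xi v=\xi(\cdot)\,v,\qquad P_\xi z=\mathbb E(\xi z).
\]
Then $P_\eta J_\xi v=\mathbb E(\xi\eta)\,v$. If $\xi$ is $\pm1$-valued,
both maps are contractions. Put
\[
 |z|=\max\Bigl\{\|z\|,\
 M\max_{1\le i\le m}\ \max_{\xi\in\mathcal B_i}\dist(P_\xi z,Y_i)\Bigr\}.
\]
This is a norm, and $\|z\|\le|z|\le M\|z\|$. Moreover
\begin{equation}\label{cheap}
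 |J_\xi w|\le\|w\|_1\qquad(\xi\in\mathcal B_i,\ w\in Y_i).
\end{equation}
Indeed, for $\eta\in\mathcal B_l$ the vector
$P_\eta J_\xi w=\mathbb E(\xi\eta)\,w$ lies in $Y_l$ if $l=i$, and has
norm at most $\|w\|_1/M$ if $l\ne i$.

Assume that $(E,|\cdot|)$ has $\lambda$-BAP. Choose a finite-rank
operator $R$ on $E$ with $|Rz|\le\lambda|z|$ for all $z$, and with
$|RJ_\xi v-J_\xi v|\le\varepsilon$ for $v\in F$ and
$\xi\in\mathcal B_1$. Let $d$ be the cardinality of $\Omega$, and set
\begin{equation}\label{trace}
 T=\frac1d\sum_{\xi\in\mathcal B_i}P_\xi RJ_\xi .
\end{equation}
This finite-rank operator \emph{does not depend on $i$}. The sum is the
trace of the real-bilinear map $(\xi,\eta)\mapsto P_\eta RJ_\xi$, and
is therefore the same for every orthonormal basis of
$\mathbb R^\Omega$. (Concretely, $T$ is the mean of the $d$ diagonal
blocks of $R$.)

For $v\in F$, use~\eqref{trace} with $i=1$. It writes $Tv-v$ as the
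mean of the vectors $P_\xi(RJ_\xi v-J_\xi v)$, so
$\|Tv-v\|_1\le\varepsilon$. For $w\in Y_i$, use~\eqref{trace} with that
index $i$. For each $\xi\in\mathcal B_i$, the definition of the norm
and~\eqref{cheap} give
\[
 M\dist(P_\xi RJ_\xi w,Y_i)\le|RJ_\xi w|\le\lambda\|w\|_1 .
\]
Averaging over $\xi$ yields $\dist(Tw,Y_i)\le(\lambda/M)\|w\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
Apply Lemma~\ref{norm} to the nine subspaces with $M=16n$. If the
resulting norm had $n$-BAP, the choices
$F=\{e_{a_{-1}},e_{a_0},e_{a_1}\}$ and $\varepsilon=1/16$ would give an
operator satisfying the hypotheses of Lemma~\ref{nine} with
$\delta=1/16$. That lemma excludes this.
\end{proof}

\subsection{Passing to the sum and its dual}

We use the principle of local reflexivity~\cite{lr,jrz} in the
following form. If $G\subset X^{**}$ is a finite-dimensional subspace,
$H\subset X^*$ is finite and $\varepsilon>0$, then there is an operator
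$L:G\to X$ with $\|L\|\le1+\varepsilon$ and $h(Lg)=g(h)$ for all
$g\in G$ and $h\in H$.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)}]
The formula for $X^*$ is the usual duality between $c_0$-sums and
$\ell_1$-sums. Each $E_n$ is isomorphic to $\ell_1$ and each $E_n^*$ to
$\ell_\infty$. Hence $X$ is separable and $X^*$ is not. All the
summands have AP, because $\ell_1$ has a basis, $\ell_\infty$ is a
$C(K)$-space, and AP is an isomorphic invariant. So finite sums of them
have AP as well. In both $X$ and $X^*$, the projections onto the first
$N$ summands tend to the identity uniformly on compact sets. Thus $X$
and $X^*$ have AP.

If $X$ had $\lambda$-BAP, so would each of its $1$-complemented
subspaces $E_n$. This is false for $n\ge\lambda$.

Finally, suppose $X^*$ has $\lambda$-BAP. Given a finite $H\subset X^*$
and $0<\varepsilon\le1$, choose a finite-rank operator $R$ on $X^*$
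with $\|R\|\le\lambda$ and $\|Rh-h\|\le\varepsilon$ for $h\in H$. Take
$L$ as above for $G=R^*(X^{**})$. The finite-rank operator
$T=LR^*|_X$ on $X$ has norm at most $2\lambda$, and $h(Tx)=(Rh)(x)$ for
$h\in H$ and $x\in X$. So the identity of $X$ lies in the weak operator
closure of the finite-rank operators of norm at most $2\lambda$. This
set is convex, so its strong operator closure is the same. It is also
bounded, so strong convergence in it is uniform on compact sets. Hence
$X$ has BAP, which we have just excluded.
\end{proof}

\paragraph{Sources of the ideas.}
The $c_0$-sum and the argument of the last subsection are
Ma's~\cite[Section~2]{ma}, and the descent of BAP from a dual to its
predual is classical. OpenAI's proof~\cite{oai} also tests the images
of point masses against functions depending on the point, and averages
over a large finite set chosen after the operator. Lemma~\ref{nine}
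shares this outline, with different sets and tests. Comparing averaged
traces of a finite-rank operator goes back to Enflo~\cite{enflo} and
Davie~\cite{davie}. Figiel and Johnson~\cite{fj} renormed by means of a
large multiple of the distance to a subspace, and approximations that
preserve one subspace are studied in~\cite{fjp}. The pair
$\mathcal A,\mathcal A'$ is a standard example of mutually unbiased
bases. The sign computation in Lemma~\ref{nine} is a form of the fact
that $\mathrm{GL}_2(\mathbb Z)$ preserves no probability measure on the
projective line. The same phenomenon, near the origin of the torus,
underlies the relative property~(T) of
$(\mathrm{SL}_2(\mathbb Z)\ltimes\mathbb Z^2,\mathbb Z^2)$ due to
Kazhdan and Margulis; see Shalom's elementary proof~\cite{shalom}.
De Laat~\cite{delaat} recently used other property~(T) methods to
disprove AP for the reduced $C^*$-algebra of
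$\mathrm{SL}_3(\mathbb Z)$. To our knowledge, Lemmas~\ref{nine}
and~\ref{norm} and the linear bound in Theorem~\ref{main}(a) are new.

\end{document}
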